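# Polarization-Dependent Light Bending by a Generic Scalar Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the leading deflection and time delay of light caused by a scalar field with arbitrary interactions $Z(\phi)FF$ and $\Theta(\phi)F\tilde F$. The result holds in curved spacetime and to all orders in the couplings, and the deflection is obtained for any time dependence of the field. At light frequency $\omega$, the leading effect is a Hermitian $2\times2$ matrix given by two integrals along the ray. The bending angle starts at order $\omega^{-2}$. For linearly polarized light it is of first order in the coupling, so the known non-bending results do not extend beyond geometric optics. In flat spacetime we also obtain the first helicity-dependent bending, which is of order $\omega^{-3}$. We evaluate the effect for the Sun and show that the scattering amplitude reproduces the first-order result without ambiguity.

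## I. Introduction

Light scalars and pseudoscalars appear in many extensions of the Standard Model. Stars can source them, and they can form clouds around black holes or clumps of dark matter. If they interact with photons, such backgrounds may bend light in addition to gravity.

Helicity-dependent bending by axion clouds was proposed in Ref. [2]. Chway [1] showed that, in geometric optics, the scalar field around the Sun does not bend light through either $\phi FF$ or $\phi F\tilde F$. The same paper found that the method based on the scattering amplitude is ambiguous and appears to predict the wrong polarization. For axions, the absence of bending was extended to arbitrary profiles in Ref. [3] and to curved spacetime in Ref. [4].

Several corrections are known. McDonald and Ventura [5] found a polarization-independent bending at second order in the axion coupling, neglecting second derivatives of the field. Their formula is used in lensing searches [6]. For a plane layer in flat spacetime, they later found a first-order refraction which that formula misses, and left a general account of it open [7]. Recently, Takeuchi and Kobayashi [8] derived ray equations for circularly polarized light at order $\omega^{-1}$, which displace rays behind an axion cloud. In ordinary optics, a static inhomogeneous isotropic medium is known to have a weak linear birefringence [9]. That effect is the static, flat, $\Theta=0$ case of the birefringence below.

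In this paper, we obtain the complete bending through order $\omega^{-2}$ for arbitrary couplings, scalar profile and metric. In section II, the couplings are combined into one complex function. In section III, the field equations are solved one order beyond geometric optics. Section IV gives the bending angle and the time delay. The helicity-dependent bending is computed in section V, and the Sun is discussed in section VI. Section VII resolves the difficulties of the amplitude method, and section VIII concludes.

## II. Generic Scalar Theory

We consider

$$
\mathcal L=-\tfrac14 Z(\phi)F_{\mu\nu}F^{\mu\nu}-\tfrac14\Theta(\phi)F_{\mu\nu}\tilde F^{\mu\nu}, \tag{1}
$$

with signature $(+,-,-,-)$, $F_{\mu\nu}\tilde F^{\mu\nu}=-4\,\mathbf E\cdot\mathbf B$, $Z>0$, $Z(0)=1$ and $\Theta(0)=0$. The interactions of Ref. [1] are $Z=1-\lambda_s\kappa\phi$ and $\Theta=-\lambda_a\kappa\phi$, where $\kappa=\sqrt{4\pi G}$.

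We assume that there is no plasma and no background electromagnetic field. Light then sources $\phi$ and the metric only quadratically, so both are fixed backgrounds for a weak wave. The label GR denotes propagation in the same metric with $Z=1$ and $\Theta=0$.

The field equations are $\nabla_\mu(ZF^{\mu\nu}+\Theta\tilde F^{\mu\nu})=0$ and $\nabla_\mu\tilde F^{\mu\nu}=0$. We use complex solutions, so that $F_\pm=(F\pm i\tilde F)/2$ are independent. The second equation gives $\nabla_\mu F_+^{\mu\nu}=\nabla_\mu F_-^{\mu\nu}$, and the first becomes

$$
2Z\,\nabla_\mu F_\pm^{\mu\nu}=-F_+^{\mu\nu}\,\nabla_\mu(Z-i\Theta)-F_-^{\mu\nu}\,\nabla_\mu(Z+i\Theta). \tag{2}
$$

Adapting the usual duality-covariant variables [10], we define

$$
\chi(\phi)=\int_0^\phi\frac{d\Theta}{2Z},\qquad
W(\phi)=\int_0^\phi e^{-2i\chi}\,\frac{dZ+i\,d\Theta}{2Z},\qquad
\mathcal F_\pm=\sqrt Z\,e^{\mp i\chi}F_\pm . \tag{3}
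$$

The rescaling removes the diagonal terms of (2), leaving the exact equations

$$
\nabla_\mu\mathcal F_+^{\mu\nu}=-\mathcal F_-^{\mu\nu}\,\nabla_\mu W,\qquad
\nabla_\mu\mathcal F_-^{\mu\nu}=-\mathcal F_+^{\mu\nu}\,\nabla_\mu\bar W . \tag{4}
$$

The phase $\chi$ is the familiar rotation of the polarization plane [11]. Apart from this phase and the factor $\sqrt Z$, the model enters only through $W$. In particular,

$$
W=\tfrac12\ln Z\quad(\Theta=0),\qquad W=\tfrac12\left(1-e^{-i\Theta}\right)\quad(Z=1). \tag{5}
$$

At first order in the couplings of Ref. [1], $W=-\Lambda\kappa\phi/2$ with $\Lambda=\lambda_s+i\lambda_a$.

## III. Beyond Geometric Optics

We make three assumptions.

1. The metric, $\phi$, $Z$ and $\Theta$ are smooth and independent of $\omega$.
2. The beam lies in a tube of null geodesics without caustics, with tangent $l_\mu=\nabla_\mu u\neq0$.
3. The field $\phi$ vanishes near the region where the beam starts and is constant near the observer. The incoming wave is a vacuum solution with an asymptotic expansion $e^{-i\omega u}\sum_{j\ge0}\omega^{-j}a_j$, where the $a_j$ are smooth and supported in the tube.

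The evolution equations in (4) differ from those of vacuum electrodynamics only by terms without derivatives of $\mathcal F_\pm$. They therefore form a symmetric hyperbolic system whose characteristics have constant multiplicity. The remaining equations are equivalent to the two Gauss laws, which the evolution preserves.

For such systems, Lax's theorem [12] states that the exact solution has an expansion of the same form as the incoming wave. On compact regions of the domain of dependence, the error of a truncation is of the order of the first omitted term. After $e^{-i\omega u}$ is removed, this also holds for all derivatives. Thus the remainders below are bounds on the exact solution as $\omega\to\infty$, and we only need to determine the coefficients.

We use the Newman–Penrose formalism [13], as was done for vacuum electrodynamics in Ref. [14]. Complete $l$ to a null tetrad $(l,n,m,\bar m)$ that is parallel along the rays, with directional derivatives $(D,\Delta,\delta,\bar\delta)$. In a local inertial frame adapted to a ray,

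$$
D=\partial_t+\partial_z,\qquad \Delta=\tfrac12(\partial_t-\partial_z),\qquad \delta=\tfrac1{\sqrt2}(\partial_x+i\partial_y). \tag{6}
$$

The spin coefficients called $\kappa,\epsilon,\pi$ in Ref. [13] vanish. Since $l$ is a gradient, $\rho=\bar\rho$ and $\tau=\bar\alpha+\beta$. We define

$$
e^{-i\omega u}(f_0,f_1,f_2)=\mathcal F_{+\mu\nu}\,(l^\mu m^\nu,\ l^\mu n^\nu,\ \bar m^\mu n^\nu),
$$

and define $\tilde f_j$ from $\mathcal F_-$ with $m\leftrightarrow\bar m$. Subscripts on $W$ denote derivatives, as in $W_{\bar\delta}=\bar\delta W$ and $\bar W_\delta=\delta\bar W$.

Using $\Delta u=1$ and $Du=\delta u=0$, the $\bar m$, $n$ and $m$ components of the first equation in (4) are

$$
\begin{aligned}
(D-\rho)f_2-\bar\delta f_1+\lambda f_0&=W_\Delta\tilde f_0-W_{\bar\delta}\tilde f_1,\\
i\omega f_1+(\delta-\tau+2\beta)f_2-(\Delta+2\mu)f_1+\nu f_0&=W_\Delta\tilde f_1-W_{\bar\delta}\tilde f_2,\\
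i\omega f_0+(\delta-2\tau)f_1-(\Delta+\mu-2\gamma)f_0+\sigma f_2&=W_\delta\tilde f_1-W_D\tilde f_2 .
\end{aligned}\tag{7}
$$

The equations for $\tilde f_j$ follow by exchanging $f\leftrightarrow\tilde f$ and conjugating every coefficient and operator except the explicit $i\omega$.

The last two lines show that $f_0,f_1,\tilde f_0,\tilde f_1$ are $O(\omega^{-1})$. Up to $O(\omega^{-2})$,

$$
\begin{aligned}
f_1&=\frac i\omega\left[(\delta-\tau+2\beta)f_2+W_{\bar\delta}\tilde f_2\right], &
f_0&=\frac i\omega\left[\sigma f_2+W_D\tilde f_2\right],\\
\tilde f_1&=\frac i\omega\left[(\bar\delta-\bar\tau+2\bar\beta)\tilde f_2+\bar W_{\delta}f_2\right], &
\tilde f_0&=\frac i\omega\left[\bar\sigma\tilde f_2+\bar W_Df_2\right].
\end{aligned}\tag{8}
$$

The leading components $\Psi=(f_2,\tilde f_2)^T$ are the amplitudes of positive and negative helicity. When (8) is inserted into the first line of (7), the two terms containing $W_{\bar\delta}\,\bar\delta\tilde f_2$ cancel. We obtain

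$$
\begin{aligned}
(D-\rho)f_2=\frac i\omega\Big\{&\bar\delta\left[(\delta-\tau+2\beta)f_2\right]-\lambda\sigma f_2+\left[W_\Delta\bar W_D-W_{\bar\delta}\bar W_\delta\right]f_2\\
&+\left[\bar\delta\bar\delta W-\lambda W_D+\bar\sigma W_\Delta+(\alpha-\bar\beta)W_{\bar\delta}\right]\tilde f_2\Big\}+O(\omega^{-2}).
\end{aligned}\tag{9}
$$

The first two terms are those of GR, and the other two have covariant forms. Because $\nabla W$ and $\nabla\bar W$ are both proportional to $\nabla\phi$,

$$
W_\Delta\bar W_D-W_{\bar\delta}\bar W_\delta=\tfrac12\nabla_\mu W\nabla^\mu\bar W .
$$

The definitions of the spin coefficients give $\bar\delta\bar m=\lambda l-\bar\sigma n+(\bar\beta-\alpha)\bar m$. The coefficient of $\tilde f_2$ is therefore $\bar m^\mu\bar m^\nu\nabla_\mu\nabla_\nu W$.

With the affine parameter $s$ defined by $D=d/ds$, we introduce the integrals along the ray

$$
p=\frac12\int\nabla_\mu W\,\nabla^\mu\bar W\,ds,\qquad
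h=\int\bar m^\mu\bar m^\nu\nabla_\mu\nabla_\nu W\,ds,\qquad
\mathsf M=\begin{pmatrix}p&h\\ \bar h&p\end{pmatrix}. \tag{10}
$$

At order $\omega^0$, Eq. (9) and its partner give $(D-\rho)\Psi^{(0)}=0$, as in GR. At order $\omega^{-1}$, the difference $X$ from the GR coefficient satisfies $(D-\rho)X=i(D\mathsf M)\Psi^{(0)}$ and vanishes initially. Hence $X=i\mathsf M\Psi^{(0)}$, and

$$
\boxed{\ \Psi=\Big(1+\frac i\omega\mathsf M\Big)\Psi_{\rm GR}+O(\omega^{-2}).\ } \tag{11}
$$

No expansion in the couplings or the curvature has been made.

The tetrad freedom $m\to m+c\,l$ with $Dc=0$ changes $h$ by the end-point values of $2\bar c\,W_{\bar\delta}+\bar c^2W_D$, which vanish. Near the observer $\nabla W=0$, so the components (8) agree with GR through order $\omega^{-1}$. Thus (11) gives the entire change of $\mathcal F_\pm$ there at this order.

## IV. Bending and Time Delay

We use the local inertial frame of the observer, with the ray along $\hat z$, and normalize $u$ so that $\omega$ is the observed frequency. On neighboring rays, $m$ is chosen as the normalized projection of $(\hat x+i\hat y)/\sqrt2$ orthogonal to the ray.

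We define the direction of the light by

$$
\mathbf k_{\rm obs}=\frac{{\rm Im}\,(\bar E_j\boldsymbol\nabla E_j)}{|\mathbf E|^2}. \tag{12}
$$

This is the direction a telescope measures. By Parseval's theorem, its intensity-weighted average over the aperture gives the centroid of the image in the focal plane. The factors $\sqrt Z$ and $e^{\mp i\chi}$ are constant near the observer and drop out of (12).

Let $A$ be the envelope of $\mathbf E$ in GR, and let $A'=(1+i\mathsf M/\omega)A+O(\omega^{-2})$, where $\mathsf M$ acts on the transverse part. Since $\mathsf M$ is Hermitian,

$$
|A'|^2=|A|^2+O(\omega^{-2}),\qquad
A'^\dagger\boldsymbol\nabla A'=A^\dagger\boldsymbol\nabla A+\frac i\omega A^\dagger(\boldsymbol\nabla\mathsf M)A+O(\omega^{-2}). \tag{13}
$$

Therefore $\mathbf k_{\rm obs}$ changes by $e^\dagger(\boldsymbol\nabla\mathsf M)e/\omega$, where $e=(e_+,e_-)^T$ is the unit polarization vector in GR. We write $2\bar e_+e_-=\Pi e^{2i\psi}$, so that $\Pi$ is the degree of linear polarization and $\psi$ is its angle from $\hat x$. The bending in addition to that of GR is

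$$
\boxed{\ \boldsymbol\theta_{\rm scalar}=\frac1{\omega^2}\Big[\boldsymbol\nabla_\perp p+\Pi\,{\rm Re}\big(e^{2i\psi}\boldsymbol\nabla_\perp h\big)\Big]+O(\omega^{-3}).\ } \tag{14}
$$

This is linear in the polarization density matrix, so it also holds for partially polarized light.

In a stationary background, the group delay is given by (12) with $\boldsymbol\nabla$ replaced by $\partial_\omega$. Since (4) does not contain $\omega$, the expansion may be differentiated in $\omega$ whenever the incoming one may. The additional delay is

$$
t_{\rm scalar}=-\frac1{\omega^2}\Big[p+\Pi\,{\rm Re}\big(e^{2i\psi}h\big)\Big]+O(\omega^{-3}). \tag{15}
$$

It can have either sign, while wave fronts still move on the light cone. Equation (11) also changes the degree of circular polarization $|e_+|^2-|e_-|^2$ by $-2\Pi\,{\rm Im}(e^{2i\psi}h)/\omega$.

Three comparisons with earlier work follow.

First, there is no bending at orders $\omega^0$ and $\omega^{-1}$, which extends Refs. [1,3,4] to every model (1). By (13), the intensity profile is also unchanged at order $\omega^{-1}$. A displacement of rays at that order, as found in Ref. [8], therefore cannot be a displacement of the intensity profile of a beam that has left the cloud.

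Second, $p=\frac18\int\nabla_\mu\Theta\nabla^\mu\Theta\,ds$ for $Z=1$. In flat spacetime, the first term of (14) is then the formula of Ref. [5]. We see that this formula is exact in the coupling at order $\omega^{-2}$ when $\Pi=0$. For $\Pi\ne0$ it misses $h$, which starts one order earlier in the coupling.

Third, $h$ accounts for the refraction found in Ref. [7], where the direction was defined by the Poynting vector. That vector contains half the curl of the spin density in addition to (12) [15]. For an incoming plane wave, the circular polarization found above then turns (14) into

$$
\theta^{P}_x+i\theta^{P}_y=\omega^{-2}(\partial_x+i\partial_y)\big(p+\Pi e^{2i\psi}h\big).
$$

Consider a layer $\Theta=2g\,a(X)\cos m_at$ with $X=z\cos\theta_i+x\sin\theta_i$. For $\Pi=1$, the first-order angle oscillates with amplitude

$$
\frac{g\,m_a^3\tan^3\theta_i}{2\omega^2\cos\theta_i}\,\big|\hat a(m_a/\cos\theta_i)\big| ,
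$$

where a hat on a function denotes its Fourier transform. For a thin layer, this is the amplitude in Eq. (62) of Ref. [7].

The order $\omega^{-2}$ is sharp for every localized cloud in flat spacetime that is static or periodic in time. To see this, suppose that $W$ vanishes outside a ball and that the $\omega^{-2}$ term of (14) vanishes for all rays and polarizations. Then $\boldsymbol\nabla_\perp h=0$, and so $h=0$, because it vanishes for rays that miss the ball. In flat spacetime,

$$
h=\bar\delta^2\int W(t=u+z,x,y,z)\,dz . \tag{16}
$$

Each harmonic $W_\Omega(\mathbf r)e^{-i\Omega t}$ thus satisfies $(q_x-iq_y)^2\,\hat W_\Omega(q_x,q_y,\Omega)=0$. Varying the direction of the ray gives $\hat W_\Omega(\mathbf q)=0$ for all $|\mathbf q|>|\Omega|$. The Fourier transform of a compactly supported function is entire, so $W=0$. Therefore every such cloud with non-constant $Z$ or $\Theta$ bends some light at order $\omega^{-2}$.

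The same argument shows that $h$ samples only the spacelike Fourier components of $W$. Its first-order part is therefore suppressed for non-relativistic axion stars, but not for static fields.

## V. Helicity-Dependent Bending

Equation (14) is the same for the two helicities. To find the first difference between them, we go one order further in flat spacetime. We use the constant tetrad (6), $u=t-z$, and an incoming envelope $\Psi=(1,0)^T$ near the ray. Superscripts now count powers of $i/\omega$, and $p$ and $h$ are the integrals (10) up to the current point.

At first order, (8) and (11) give

$$
f_2^{(1)}=p,\quad \tilde f_2^{(1)}=\bar h,\quad \tilde f_1^{(1)}=\bar W_\delta,\quad \tilde f_0^{(1)}=\bar W_D,\quad f_1^{(1)}=f_0^{(1)}=0 .
$$

The last two lines of (7) and their partners then give

$$
\begin{aligned}
f_1^{(2)}&=\delta p+W_{\bar\delta}\bar h-W_\Delta\bar W_\delta,\\
\tilde f_1^{(2)}&=\bar\delta\bar h+\bar W_\delta\,p-\bar W_{\Delta\delta},\\
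\tilde f_0^{(2)}&=\bar W_D\,p+\bar W_{\delta\bar\delta}-\bar W_{\Delta D}.
\end{aligned}\tag{17}
$$

Inserting these into $Df_2^{(2)}=\bar\delta f_1^{(2)}+W_\Delta\tilde f_0^{(2)}-W_{\bar\delta}\tilde f_1^{(2)}$, we obtain

$$
Df_2^{(2)}=\delta\bar\delta p+p\,Dp+\bar h\,Dh+2i\,{\rm Im}\big(W_{\bar\delta}\bar W_{\Delta\delta}\big)-W_\Delta\bar W_{\Delta D}. \tag{18}
$$

The first two terms are real, so

$$
\eta\equiv{\rm Im}\,f_2^{(2)}=\int{\rm Im}\left[\bar h\,Dh+2W_{\bar\delta}\bar W_{\Delta\delta}-W_\Delta\bar W_{\Delta D}\right]dz . \tag{19}
$$

Behind the cloud, $f_0$ and $\tilde f_0$ are $O(\omega^{-3})$, and the longitudinal field is $O(\omega^{-2})$. Neither contributes to the transverse part of (12) through order $\omega^{-2}$. Also $|\Psi|^2=1+O(\omega^{-2})$. Hence, up to $O(\omega^{-3})$,

$$
\mathbf k_{{\rm obs}\perp}={\rm Im}(\Psi^\dagger\boldsymbol\nabla_\perp\Psi)=\frac{\boldsymbol\nabla_\perp p}{\omega}-\frac{\boldsymbol\nabla_\perp\eta}{\omega^2}+\frac{{\rm Im}(h\boldsymbol\nabla_\perp\bar h)}{\omega^2}.
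$$

For the opposite helicity, all expansion coefficients are conjugated. The bending angles for incoming helicity $\pm$ are therefore

$$
\boxed{\ \boldsymbol\theta_\pm=\frac{\boldsymbol\nabla_\perp p}{\omega^2}\mp\frac{\boldsymbol\nabla_\perp\eta+{\rm Im}(\bar h\boldsymbol\nabla_\perp h)}{\omega^3}+O(\omega^{-4}).\ } \tag{20}
$$

As a check, take $Z=1$ and $\Theta=\Theta(t)$. Our phase $\pm\chi+p/\omega\mp\eta/\omega^2$ becomes

$$
\int\Big(\pm\frac{\dot\Theta}{2}+\frac{\dot\Theta^2}{8\omega}\pm\frac{\dot\Theta^3}{16\omega^2}\Big)dt .
$$

This agrees with the expansion of $\int\big[\omega-(\omega^2\mp\omega\dot\Theta)^{1/2}\big]dt$, which follows from the dispersion relation of a homogeneous axion.

For a static spherical cloud, let $(b,\varphi)$ be the polar coordinates of the impact parameter, and let primes on $W$ denote $d/dr$. Using (16) and $(\partial_b^2-b^{-1}\partial_b+\partial_z^2)W=W''$, we find

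$$
p=-\frac12\int|W'|^2dz,\qquad h=e^{-2i\varphi}H(b),\qquad H=\frac12\int W''\,dz . \tag{21}
$$

This gives another check. For $\Theta=0$, the transverse electric and transverse magnetic partial waves obey radial Schrödinger equations with the additional potentials $W'^2\pm W''$. Their eikonal phases are $(p\mp H)/\omega$, the eigenvalues of $\mathsf M/\omega$.

For such a cloud $\eta=0$. Indeed, the last two terms of (19) are odd in $z$. So is $h(z)-h(\infty)/2$, which makes $\int\bar h\,Dh\,dz=|h(\infty)|^2/2$ real. Thus

$$
\boldsymbol\theta_+-\boldsymbol\theta_-=\frac{2}{\omega^3}\left[\frac{2|H|^2}{b}\,\hat\varphi-{\rm Im}\Big(\bar H\frac{dH}{db}\Big)\hat b\right]+O(\omega^{-4}). \tag{22}
$$

By section IV, $H$ cannot vanish identically unless $W$ does. Every nontrivial static spherical cloud therefore bends the two helicities differently, even if its interaction conserves parity.

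The first term of (22) starts at second order in the coupling and points out of the scattering plane. It agrees with conservation of angular momentum: the helicity flips with probability $|H|^2/\omega^2$, and each flip transfers two units of spin to the orbit. The same conversion is known for inhomogeneous wave plates [16].

## VI. Bending by the Sun

The scalar field of the Sun is $\kappa\phi=-d_{\rm S}GM_{\rm S}\,e^{-m_\phi r}/r$, where $d_{\rm S}$ is the coupling to the Sun [1]. We switch the field off smoothly near the source and the observer. The integrals (10) converge as these are moved far away. An observer inside the field also sees local terms, such as the shift $\pm\boldsymbol\nabla\chi$ of the wave vector [3]. These do not accumulate along the ray and are not included here.

At leading order in $GM_{\rm S}/b$ and in the couplings, $\int W\,dz=\Lambda d_{\rm S}GM_{\rm S}K_0(m_\phi b)$. Since $K_0''(x)-K_0'(x)/x=K_2(x)$,

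$$
H=\tfrac12\Lambda\,d_{\rm S}GM_{\rm S}\,m_\phi^2K_2(m_\phi b). \tag{23}
$$

With $x=m_\phi b$ and $\xi=2(\psi-\varphi)+\arg\Lambda$, Eqs. (14) and (15) give

$$
\boldsymbol\theta_{\rm scalar}=\frac{\Pi|\Lambda|d_{\rm S}GM_{\rm S}}{\omega^2b^3}\left[\tfrac12x^3K_2'(x)\cos\xi\ \hat b+x^2K_2(x)\sin\xi\ \hat\varphi\right], \tag{24}
$$

$$
t_{\rm scalar}=-\frac{\Pi|\Lambda|d_{\rm S}GM_{\rm S}}{2\omega^2b^2}\,x^2K_2(x)\cos\xi . \tag{25}
$$

Orthogonal linear polarizations are bent in opposite directions. For $\phi FF$, the polarization eigenstates are parallel and perpendicular to the scattering plane. For $\phi F\tilde F$, they lie at $45^\circ$ to it.

For $m_\phi=0$, the bracket in (24) is $2(-\cos\xi\,\hat b+\sin\xi\,\hat\varphi)$. Unpolarized light is then bent outward at second order, by $3\pi|\Lambda d_{\rm S}GM_{\rm S}|^2/(16\omega^2b^4)$.

The functions $x^2K_2$ and $-x^3K_2'$ decrease from 2 and 4, because their derivatives are $-x^2K_1$ and $-x^3K_0$. For every scalar mass, the angle (24) therefore satisfies

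$$
\frac{|\boldsymbol\theta_{\rm scalar}|}{4GM_{\rm S}/b}\le\frac{\Pi\,|\Lambda d_{\rm S}|}{2\omega^2b^2}, \tag{26}
$$

with equality for $m_\phi=0$. For an 8.4 GHz signal passing at 1.6 solar radii, the right side is about $10^{-23}\,\Pi|\Lambda d_{\rm S}|$. The determination of $GM_{\rm S}$ from light propagation, on which the post-Newtonian constraint of Ref. [1] relies, is unaffected in practice.

## VII. Scattering Amplitude

At first order in the couplings, the interaction in (1) is

$$
\mathcal L_{\rm int}=\tfrac12\left[\bar W(\mathbf E+i\mathbf B)^2+W(\mathbf E-i\mathbf B)^2\right]. \tag{27}
$$

A wave of helicity $\pm$ has $\mathbf B=\mp i\mathbf E$, so the helicity-preserving amplitudes vanish. For a static field and photon modes normalized by $1/\sqrt{2\omega}$, the potential for the flip $-\to+$ is $V_{+-}(\mathbf q)=-2\omega\hat W(\mathbf q)\,\boldsymbol\epsilon_+'^*\cdot\boldsymbol\epsilon_-$.

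The Fourier transformation to position space combines all scattering planes. The polarization basis must therefore be common to them and smooth in the forward direction. We take $\boldsymbol\epsilon_\pm=(\hat x\pm i\hat y)/\sqrt2$ and obtain $\boldsymbol\epsilon'_\pm$ by a rotation about $\mathbf k\times\mathbf k'$. For scattering angle $\vartheta$ and azimuth $\varphi_q$, this gives $\boldsymbol\epsilon_+'^*\cdot\boldsymbol\epsilon_-=-\frac12(1-\cos\vartheta)e^{-2i\varphi_q}$. At small angles,

$$
V_{+-}(\mathbf q)=\omega(1-\cos\vartheta)\,e^{-2i\varphi_q}\hat W\simeq\frac{(q_x-iq_y)^2}{2\omega}\hat W,\qquad
V_{+-}(\mathbf r)=-\frac{\bar\delta^2W}{\omega}. \tag{28}
$$

The eikonal factor $1-i\int V\,dz$ has the off-diagonal element $ih/\omega$, in agreement with (11). Eikonal matrices of this type are familiar from higher-derivative gravitational couplings [17].

This resolves the two difficulties raised in Ref. [1]. The first was the choice between $-\mathbf k\cdot\mathbf q$ and $\mathbf q^2/2$ for $\omega^2(1-\cos\vartheta)$. The former is a total $z$ derivative in position space, so integrating it along a straight ray discards the whole leading term. The latter is correct only together with the phase $e^{-2i\varphi_q}$, which is invisible in a single scattering plane. Omitting this phase replaces $K_2$ by $K_0$ in (23), and the effect of a massless scalar is lost.

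The second difficulty was that the amplitude flips the helicity while the wave equation seemed to preserve it. The flip is real, with amplitude $ih/\omega$. It comes from the second derivatives of $\phi$ that geometric optics neglects.

## VIII. Conclusion

We obtained the leading effect of a generic scalar field on the bending and time delay of light. For any couplings $Z(\phi)$ and $\Theta(\phi)$ and any metric, it is determined by the two ray integrals (10). The bending (14) starts at order $\omega^{-2}$ and is of first order in the coupling for linearly polarized light. Its first-order part agrees with the scattering amplitude. The two helicities are first bent differently at order $\omega^{-3}$, with the flat-spacetime coefficient given in (20).

These results are asymptotic in the frequency at fixed geometry. They do not cover caustics, plasma or several independent scalar fields. For the Sun, the scalar contribution is nonzero but far below observational accuracy.
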